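\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Linear induced Ramsey numbers for graphs\\ with small components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem whether graphs of bounded degree have linear induced Ramsey numbers. We prove that they do if their components are small: there is a constant $C=2^{O(\Delta\log^2\Delta)}$ such that, for every $m$, all sufficiently large graphs $H$ with maximum degree $\Delta$ and components of order at most $m$ satisfy $\rind(H)\le C|H|$. In earlier bounds the constant grows with $m$. This determines the induced Ramsey number of many disjoint copies of any graph up to a factor depending only on its maximum degree. We also prove a linear bound for all graphs of bounded degree in the setting where the colouring is fixed before the host graph is drawn at random.
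\end{abstract}

\section{Introduction}

This paper is about the induced Ramsey numbers of graphs of bounded degree. The \emph{induced Ramsey number} $\rind(H)$ is the least order of a graph $G$ in which every red/blue colouring of the edges produces a monochromatic copy of $H$ that is induced in $G$.

By a theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}, the ordinary Ramsey number of an $n$-vertex graph with maximum degree $\Delta$ is at most $C(\Delta)n$. Whether the same is true of $\rind$ is a well-known open problem, see e.g.~\cite{GH,HS}. A polynomial bound was proved by {\L}uczak and R\"odl~\cite{LR}, and was improved by Fox and Sudakov~\cite{FS08} and then, to $n^{O(\Delta)}$, by Conlon, Fox and Zhao~\cite{CFZ}. Linear bounds are known for paths and cycles~\cite{HKL}, for trees~\cite{GH}, and more generally, by work of Hunter and Sudakov~\cite{HS}, for graphs of bounded treewidth. In the last result the constant grows with the treewidth. To our knowledge, no bound with a constant depending only on $\Delta$ was available even for large graphs whose components have bounded order. We resolve this case.

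\begin{theorem}\label{thm:main}
For every $\Delta\ge2$ there is $C=2^{O(\Delta\log^2\Delta)}$ with the following property. For every $m$ and all $n\ge n_0(\Delta,m)$, each $n$-vertex graph $H$ with maximum degree at most $\Delta$ and components of order at most $m$ satisfies $\rind(H)\le Cn$. For bipartite $H$ one can take $C=2^{O(\Delta)}$.
\end{theorem}

The theorem applies in particular to the disjoint union $tH$ of $t$ copies of a fixed graph $H$. For ordinary Ramsey numbers this is the setting of a classical result of Burr, Erd\H{o}s and Spencer~\cite{BES}, and the induced version was studied by Axenovich and Gorgol~\cite{AG}.

\begin{theorem}\label{thm:copies}
Let $H$ be a $\Delta$-regular graph, where $\Delta\ge 2$. For all large enough $t$,
\[
2^{\Delta/2-2}\le \frac{\rind(tH)}{t|H|}\le 2^{O(\Delta\log^2\Delta)}.
\]
If $H$ is bipartite, then $\rind(tH)=2^{\Theta(\Delta)}t|H|$ for all large enough $t$.
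\end{theorem}

Thus the constant in Theorem~\ref{thm:main} is best possible up to a factor $O(\log^2\Delta)$ in the exponent. The linear bounds in~\cite{GH,HKL,HS} all come from host graphs with linearly many edges. Theorem~\ref{thm:main} cannot be proved in that way, since the graphs it covers may need arbitrarily many host edges per vertex (Proposition~\ref{prop:size}).

We do not solve the problem for all graphs of bounded degree. What we can prove for all of them is a linear bound against an opponent who must colour without seeing the host graph. This is also the main step towards Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:oblivious}
For every $\Delta\ge2$ there is an integer $R=2^{O(\Delta\log^2\Delta)}$ such that the following holds for all large enough $n$. Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$, and let $K$ be the balanced complete $R$-partite graph on $R^3n$ vertices. Then there is a random spanning subgraph $F$ of $K$ such that, for each fixed colouring of $K$, with probability at least $1-\frac1{8R}$ there is a monochromatic copy of $H$ which is induced in $F$. For bipartite $H$ one can take $R=2^{O(\Delta)}$.
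\end{theorem}

In Section~\ref{sec:algorithm} we describe a greedy algorithm for finding induced copies, in which each vertex of $H$ has a short list of possible images and a sequence of longer reserve lists. We apply it to random lists in Section~\ref{sec:oblivious} and obtain Theorem~\ref{thm:oblivious}. In Section~\ref{sec:arbitrary} we show that, once many copies are required, seeing the host graph is worth only a constant factor to the opponent, and we deduce Theorems~\ref{thm:main} and~\ref{thm:copies}. All colourings are red/blue colourings of edges, $|H|$ is the number of vertices of $H$, and logarithms are natural unless a base is shown.

\section{Greedy embedding with reserve lists}\label{sec:algorithm}

Suppose that we embed $H$ vertex by vertex, and that at each step a constant proportion of the host vertices are acceptable images. If each vertex of $H$ has a random list of candidates, then a list of constant length usually contains an acceptable one. For this to work at all $n$ steps, however, the lists need length about $\log n$. In a host of linear order such lists overlap heavily, and the overlaps create unwanted edges. We therefore arrange the lists in levels, use high levels rarely, and put edges only between equal or consecutive levels.

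Several ingredients of this scheme have appeared before. Dragani\'c, Glock and Krivelevich~\cite{DGK} find monochromatic induced paths by discarding the vertices that would create a chord and bounding their number by the sparsity of the host. Dealing with endangered vertices in advance, and showing that the resulting cascade dies out, is the strategy of Gir\~ao and Hurley~\cite{GH}. Our choice of levels is modelled on the Lipschitz percolation of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}.

In this section $H$ is a graph on $[n]$ with maximum degree at most $\Delta$, and $K'\subseteq K$ are graphs on $[N]$. Later $K'$ will be a colour class. For $x\in[n]$, let $D(x)$ be the set of vertices $z<x$ at distance at most $2$ from $x$ in $H$, so that $|D(x)|\le\Delta^2$.

\begin{defin}
A \emph{$\gamma$-rule} for $H$ and $K'$ is a family of sets $A_x(\psi)\subseteq[N]$, one for each $x\in[n]$ and $\psi\colon D(x)\to[N]$, each of size at least $\gamma N$, with the following property. If $\varphi\colon[n]\to[N]$ satisfies $\varphi(x)\in A_x(\varphi|_{D(x)})$ for all $x$, then $\varphi$ maps every edge of $H$ to an edge of $K'$.
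\end{defin}

Put $a=32\Delta$ and $b_\ell=n/a^\ell$, and let $L$ be the least integer with $b_L<1$.

\begin{defin}
A \emph{list system} has a \emph{list} $(x,\ell)$ for each $x\in[n]$ and each \emph{level} $\ell\in\{0,\dots,L\}$. A list of level $\ell$ consists of $k_\ell$ \emph{entries}. Each entry $e$ belongs to just one list and has a \emph{position} $v(e)\in[N]$; different entries may have the same position. We fix a linear order on all entries. The lists $(x,i)$ and $(y,j)$ are \emph{linked} if $xy\in E(H)$ and $|i-j|\le1$. The \emph{graph of the system} is the spanning subgraph $F$ of $K$ whose edges are those edges $v(e)v(f)$ of $K$ for which $e$ and $f$ lie in linked lists.
\end{defin}

Fix a $\gamma$-rule and a list system. A list can let us down in two ways. First, it may have too few entries allowed by the rule. Call $(x,\ell)$ \emph{poor} if we can choose, for each $z\in D(x)$, an entry $e_z$ of a list $(z,j)$ with $|j-\ell|\le2$, in such a way that fewer than $\gamma k_\ell/4$ entries of $(x,\ell)$ have their position in $A_x(\psi)$, where $\psi(z)=v(e_z)$.

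Second, its entries may create unwanted edges. Given $h\colon[n]\to\{0,\dots,L\}$, call the lists $(x,\ell)$ with $\ell\le h(x)$, and their entries, \emph{active}. An active entry $e$ is \emph{spoilt} if one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} There is an entry $e'\ne e$ with $v(e')=v(e)$ whose list is active or linked to an active list.
\item\label{S2} There are an active entry $f$ preceding $e$, and entries $e',f'$ in two linked inactive lists, such that $v(e')=v(e)$ and $v(f')=v(f)$.
\end{enumerate}
An active list of level $\ell$ is \emph{unusable} if it is poor or has at least $\gamma k_\ell/4$ spoilt entries.

The algorithm keeps a set $B$ of discarded lists, which is initially empty. Each round consists of the following steps.

\begin{enumerate}
\item Put $h(x)=\max\big(\{0\}\cup\{j+1-\dist_H(x,y):(y,j)\in B\}\big)$ for all $x\in[n]$.
\item\label{step:discard} If some list $(x,h(x))$ is unusable, pick one. If its level is $L$, give up. Otherwise add it to $B$ and start a new round.
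\item\label{step:embed} If there is no such list, then for $x=1,\dots,n$ in turn choose an unspoilt entry $e_x$ of $(x,h(x))$ with position in $A_x(\varphi|_{D(x)})$, and put $\varphi(x)=v(e_x)$. Output $\varphi$ and stop.
\end{enumerate}

Call a function $h\colon[n]\to\{0,\dots,L\}$ \emph{thin} if $|\{x:h(x)\ge\ell\}|\le2ab_\ell$ for all $\ell$. The analysis rests on three properties.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} In every round, $|h(x)-h(y)|\le1$ for all $xy\in E(H)$, all lists in $B$ are active, and no list $(x,h(x))$ is in $B$ at the start of the round. The values of $h$ never decrease.
\item\label{B} A spoilt entry remains spoilt. Hence all lists in $B$ remain unusable.
\item\label{C} If $B$ contains at most $b_j$ lists of level $j$ for every $j$, then $h$ is thin.
\end{enumerate}

Property~\ref{A} is clear from the formula for $h$. For~\ref{B}, note that~\ref{S1} persists when $h$ increases. So does~\ref{S2}, unless the list of $e'$ or of $f'$ becomes active. In that case $e'$ witnesses~\ref{S1}; here $e'\ne e$ because $e'$ was inactive while $e$ was active. For~\ref{C}, the case $\ell=0$ is trivial. If $h(x)\ge\ell\ge1$, then for some $r\ge0$ the vertex $x$ is within distance $r$ of a vertex $y$ with $(y,\ell-1+r)\in B$. The number of such $x$ is at most $\sum_{r\ge0}b_{\ell-1+r}(\Delta+1)^r\le2b_{\ell-1}=2ab_\ell$.

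The next theorem gives sufficient conditions for the algorithm to succeed.

\begin{theorem}\label{thm:algorithm}
Suppose that we are given a $\gamma$-rule for $H$ and $K'$, and a list system with graph $F$, such that for every level $\ell$:
\begin{itemize}
\item at most $b_\ell/2$ lists of level $\ell$ are poor;
\item for every thin $h$, at most $\gamma b_\ell k_\ell/8$ entries of level $\ell$ are spoilt.
\end{itemize}
Then $F$ contains an induced copy of $H$ all of whose edges are in $K'$.
\end{theorem}

\begin{proof}
We claim that $B$ always has at most $b_\ell$ lists of level $\ell$, for every $\ell$. If this holds at the start of a round, then $h$ is thin by~\ref{C}. The two assumptions then show that the number of unusable lists of level $\ell$ is at most
\[
\frac{b_\ell}2+\frac{\gamma b_\ell k_\ell/8}{\gamma k_\ell/4}=b_\ell .
\]
By~\ref{B}, the lists in $B$ are unusable, and so is any list picked in Step~\ref{step:discard}. This proves the claim. Since $b_L<1$, it also shows that we never give up. By~\ref{A}, no list is added twice, so we eventually reach Step~\ref{step:embed}.

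At this point no list $(x,h(x))$ is poor, and $|h(z)-h(x)|\le2$ for $z\in D(x)$. So when we come to $x$, at least $\gamma k_{h(x)}/4$ entries of $(x,h(x))$ are allowed by the rule. Fewer than that many are spoilt, and hence $e_x$ can be chosen. The map $\varphi$ is injective because no $e_x$ satisfies~\ref{S1}. If $xy\in E(H)$, then $\varphi(x)\varphi(y)\in E(K')$ by the rule, and this edge is in $F$ since the lists of $e_x$ and $e_y$ are linked.

Conversely, suppose that $\varphi(x)\varphi(y)\in E(F)$. Then there are entries $e',f'$ in linked lists with $v(e')=\varphi(x)$ and $v(f')=\varphi(y)$. If both were inactive, the later of $e_x,e_y$ would satisfy~\ref{S2}. So we may assume that $f'$ is active, and then the list of $e'$ is linked to an active list. As neither $e_y$ nor $e_x$ satisfies~\ref{S1}, we get $f'=e_y$ and $e'=e_x$. Thus $xy\in E(H)$, and the copy is induced.
\end{proof}

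\section{Colourings fixed in advance}\label{sec:oblivious}

Here we prove Theorem~\ref{thm:oblivious}. We need a rule in one of the two colours, and a random list system which does not depend on the colouring.

Rules are implicit in the known proofs that ordinary Ramsey numbers of bounded degree graphs are linear. Graham, R\"odl and Ruci\'nski~\cite{GRR} obtained the constant $2^{O(\Delta\log^2\Delta)}$ by a greedy embedding. Conlon~\cite{Con} and Fox and Sudakov~\cite{FS09} obtained $2^{O(\Delta)}$ for bipartite graphs by dependent random choice. We need to know that each step of these embeddings depends only on nearby vertices, so we go through the arguments of~\cite{GRR} and~\cite{FS09}.

\subsection{Finding a rule}

\begin{lemma}\label{lem:rule}
For every $\Delta\ge2$ there is $\gamma=2^{-O(\Delta\log^2\Delta)}$, with $1/\gamma$ an integer and $\gamma\le(10\Delta)^{-10}$, such that the following holds. Let $K$ be a balanced complete $\gamma^{-2}$-partite graph on $[N]$, and let $H$ be a graph on $[n]$ with maximum degree at most $\Delta$. Then in every colouring of $K$ there is a $\gamma$-rule for $H$ and one of the colour classes. If $H$ is bipartite, with one side preceding the other, one can take $\gamma=2^{-O(\Delta)}$.
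\end{lemma}

\begin{proof}
In each case below we describe a set of permitted images for $x$ which depends only on the images of $D(x)$. We check that it has size at least $\gamma N$ whenever all earlier vertices received permitted images. This suffices, as we may put $A_x(\psi)=[N]$ for those $\psi$ for which the described set is too small.

Let
\[
\rho=\frac1{64\Delta},\qquad \eps=\frac{\rho^\Delta}{2\Delta},\qquad s=\lceil\log_2(16\Delta)\rceil,\qquad \sigma=(\eps/2)^s,\qquad \gamma=\eps\sigma/2 .
\]
Colour the pairs inside the parts of $K$ arbitrarily. It is enough to give a monochromatic embedding procedure in the resulting complete graph with $2\gamma N$ choices at each step. Indeed, we can then also forbid the parts containing the images of earlier neighbours, at a cost of at most $\Delta\gamma^2N\le\gamma N$ choices.

For probability measures $\nu,\nu'$ on $[N]$, let $d(\nu,\nu')$ be the probability that independent samples from them form a red edge. We identify vertices and sets with the uniform measures on them. Call $S\subseteq[N]$ \emph{dense} if $d(U,W)\ge\rho$ for all $U,W\subseteq S$, not necessarily disjoint, of size at least $\eps|S|$.

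Suppose first that there is a dense set $S$ with $|S|\ge\sigma N$. For a vertex $y$ not yet embedded, let $Z_y$ be the set of vertices of $S$ joined in red to the images of all embedded neighbours of $y$. Permit $u\in Z_x$ as the image of $x$ if $u$ has at least $\rho|Z_y|$ red neighbours in $Z_y$ for each later neighbour $y$ of $x$. This depends only on the images of $D(x)$, and it ensures that always $|Z_y|\ge\rho^\Delta|S|\ge\eps|S|$. As $S$ is dense, each $y$ excludes fewer than $\eps|S|$ vertices. Hence at least $(\rho^\Delta-\Delta\eps)|S|\ge2\gamma N$ images are permitted.

Now suppose that there is no such set. We show by induction on $i=0,\dots,s$ that every $S$ with $|S|\ge(\eps/2)^{s-i}N$ supports a probability measure $\nu$ with all atoms at most $1/(\sigma N)$ and $d(\nu,\nu)\le4\rho+2^{-i}$. For $i=0$ take the uniform measure. For $i\ge1$ take $U,W\subseteq S$ of size at least $\eps|S|$ with $d(U,W)<\rho$. At least half of the vertices $u\in U$ have $d(u,W)\le2\rho$; let $\nu_1$ be the measure on them given by induction. At least half of the vertices $w\in W$ have $d(\nu_1,w)\le4\rho$; let $\nu_2$ be the measure on them given by induction. Then $\nu=(\nu_1+\nu_2)/2$ satisfies $d(\nu,\nu)\le\frac12(4\rho+2^{1-i})+\frac12\cdot4\rho$, as required.

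For $i=s$ we obtain $\nu$ with $d(\nu,\nu)\le\frac1{8\Delta}$. The set $Y=\{u:d(u,\nu)\le\frac1{4\Delta}\}$ has measure at least $1/2$. Permit $u\in Y$ as the image of $x$ if it has no red edge to the image of an earlier neighbour. The permitted set has measure at least $1/4$, and so size at least $\sigma N/4\ge2\gamma N$. Once the parts containing these images are forbidden, all edges of $H$ go to blue edges of $K$.

Finally, let $H$ be bipartite and put $\gamma=3^{-\Delta}(10\Delta)^{-10}$. Some colour class $K'$ has average degree at least $N/3$. Call a $\Delta$-tuple of vertices \emph{bad} if it has fewer than $\gamma N$ common neighbours in $K'$. Let $U$ be the common neighbourhood in $K'$ of $\Delta$ independent uniform vertices, and let $\beta$ be the number of bad tuples in $U^\Delta$. By convexity $\mathbb E|U|^\Delta\ge(3^{-\Delta}N)^\Delta$, while $\mathbb E\beta\le(\gamma N)^\Delta$. So for some outcome $|U|^\Delta-(2\Delta)^\Delta\beta\ge(3^{-\Delta}N/2)^\Delta$. In particular $|U|\ge2\gamma N$ and $\beta<(2\Delta)^{-\Delta}|U|^\Delta$.

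For $0\le j\le\Delta$, call a tuple in $U^j$ \emph{safe} if the proportion of its extensions to $U^\Delta$ that are bad is less than $(2\Delta)^{j-\Delta}$. The empty tuple is safe, and every safe tuple has at least $\gamma N$ common neighbours. If $j<\Delta$, then by Markov's inequality fewer than $|U|/(2\Delta)$ one-vertex extensions of a safe tuple are unsafe. For $x$ on the first side, permit those $u\in U$ which keep, for each neighbour $y$ of $x$, the tuple of images of the embedded neighbours of $y$ safe. There are at least $|U|/2\ge\gamma N$ of them. For $y$ on the second side, permit all common neighbours in $K'$ of the images of its neighbours.
\end{proof}

\subsection{Random lists}

Let $\gamma$ be as in Lemma~\ref{lem:rule}, and put
\[
R=\gamma^{-2},\qquad N=R^3n,\qquad k_\ell=2^\ell R .
\]
We generate a list system in two stages. First choose disjoint sets $P_0,\dots,P_L\subseteq[N]$ with $|P_\ell|=\lfloor N/2^{\ell+1}\rfloor$ uniformly at random. Then, independently for each $\ell$, choose a uniformly random injection from the $nk_\ell$ entries of level $\ell$ to $P_\ell\times[4^\ell]$. The position of an entry is the first coordinate of its image.

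Since $a^{L-1}\le n$, we have $2^L\le2n^{1/5}$. So for large $n$ we have $|P_\ell|\ge N/2^{\ell+2}\ge n^{4/5}$, and the injection covers a proportion at most $4/R^2\le\gamma/4$ of $P_\ell\times[4^\ell]$. Consequently, if $e$ has level $\ell$ and $Q\subseteq P_\ell$, then conditionally on the images of any other entries,
\begin{equation}\label{eq:position}
\frac{|Q|}{|P_\ell|}-\frac\gamma4\le\mathbb P\big(v(e)\in Q\big)\le\frac{2|Q|}{|P_\ell|}.
\end{equation}
Note also that each vertex of $P_\ell$ is the position of at most $4^\ell$ entries, all of level $\ell$.

\begin{lemma}\label{lem:random}
Fix a $\gamma$-rule. With probability at least $1-2\gamma^4-o(1)$ as $n\to\infty$, uniformly in $H$ and the rule, the following hold for every level $\ell$.
\begin{enumerate}
\item\label{P1} Every set $A_x(\psi)$ contains at least $\frac34\gamma|P_\ell|$ vertices of $P_\ell$.
\item\label{P2} At most $b_\ell/2$ lists of level $\ell$ are poor.
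\item\label{P3} For every thin $h$, at most $\gamma b_\ell k_\ell/8$ entries of level $\ell$ are spoilt.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item There are at most $nN^{\Delta^2}$ sets in the rule. By Hoeffding's bound for the hypergeometric distribution, each fails at a given level with probability at most $\exp(-\gamma^2n^{4/5}/8)$. So the property holds with probability $1-o(1)$. From now on we fix sets $P_\ell$ for which it holds.

\item Reveal the images of all entries outside the list $(x,\ell)$. At most $(8k_\ell)^{\Delta^2}$ maps $\psi$ occur in the definition of a poor list. For each of them, by~\eqref{eq:position}, the number of entries of $(x,\ell)$ with position in $A_x(\psi)$ stochastically dominates $\mathrm{Bin}(k_\ell,\gamma/2)$. It is therefore less than $\gamma k_\ell/4$ with probability at most $\eul^{-\gamma k_\ell/16}$.

Write $y=\gamma k_\ell=2^\ell/\gamma\ge(10\Delta)^{10}$, and note that $8k_\ell\le y^3$ and $2a^\ell\le y^{\Delta+6}$. By Markov's inequality, the probability that more than $b_\ell/2$ lists of level $\ell$ are poor is at most
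\[
2a^\ell(8k_\ell)^{\Delta^2}\eul^{-y/16}\le y^{5\Delta^2}\eul^{-y/16}\le y^{-4}.
\]
The sum of these bounds over all $\ell$ is at most $2\gamma^4$.

\item Fix $\ell$ and a thin function $h$. Put $X_j=\{x:h(x)\ge j\}$, so that $|X_{\ell-1}|\le2a^2b_\ell$, also for $\ell=0$. Call the active entries of level $\ell$ \emph{targets}; there are at most $2ab_\ell k_\ell$ of them. Reveal the images of all other entries, and then those of the targets one by one in the fixed order. A target is a \emph{hit} if its position equals that of an entry $e'$ such that
\begin{enumerate}[label=(\roman*)]
\item $e'$ has already been revealed, and its list is active or linked to an active list; or
\item $e'$ and some entry $f'$ lie in linked inactive lists, and $v(f')$ is the position of an active entry $f$ that has already been revealed.
\end{enumerate}
Every target satisfying~\ref{S2} is a hit. If a target satisfies~\ref{S1} but is not a hit, then it is the first of at least two targets with the same position, and the second of these is a hit. So the number of spoilt entries of level $\ell$ is at most twice the number of hits.

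At most $(\Delta+1)|X_{\ell-1}|k_\ell$ entries $e'$ of level $\ell$ are as in (i). In (ii), the entry $f$ has level $\ell-1$, $\ell$ or $\ell+1$, so there are at most $4k_\ell|X_{\ell-1}|$ choices for it. There are then at most $4^{\ell+1}$ choices for $f'$, and at most $\Delta k_\ell$ for $e'$. Altogether at most $18\Delta4^\ell k_\ell^2|X_{\ell-1}|$ positions would make the next target a hit. By~\eqref{eq:position}, the conditional probability of a hit is at most
\[
\frac{2\cdot18\Delta\cdot16^\ell R^2\cdot2a^2n/a^\ell}{R^3n/2^{\ell+2}}
=\frac{288\Delta a^2}{R}\Big(\frac{32}a\Big)^\ell\le9a^3\gamma^2 .
\]
The number of hits is thus dominated by a binomial variable with mean at most $\mu=18a^4\gamma^2b_\ell k_\ell$. Let $s=\gamma b_\ell k_\ell/16=2^\ell b_\ell/(16\gamma)$. As $\mu/s=288a^4\gamma\le\eul^{-2}$, the probability of at least $s$ hits is at most $(\eul\mu/s)^s\le\eul^{-s}$.

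It remains to take a union bound over $h$. The point is that the set of spoilt entries of level $\ell$ depends on $h$ only through the three sets $X_{\ell-1}\supseteq X_\ell\supseteq X_{\ell+1}$. With $u=2a^2b_\ell$, the number of such triples is at most
\[
\sum_{i\le u}\binom ni3^i\le a^{\ell u}(1+3a^{-\ell})^n\le\exp\big((2a^2\ell\log a+3)b_\ell\big)\le\exp(a^32^\ell b_\ell)\le\eul^{s/2}.
\]
So the property fails at level $\ell$ with probability at most $\eul^{-s/2}$. We have $2^\ell b_\ell\ge2^Lb_L\ge2^L/a$, so the total failure probability is at most $(L+1)\exp(-2^L/(32\gamma a))$. This is $o(1)$ because $L\to\infty$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Label the vertices of $H$ by $[n]$, with one side first if $H$ is bipartite. Let $F$ be the graph of the random list system above; its distribution does not involve any colouring. Given a colouring of $K$, take a $\gamma$-rule for a colour class $K'$ from Lemma~\ref{lem:rule}. By Lemma~\ref{lem:random}, the assumptions of Theorem~\ref{thm:algorithm} fail with probability at most $2\gamma^4+o(1)\le\frac1{8R}$.
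\end{proof}

\section{Induced Ramsey numbers of many copies}\label{sec:arbitrary}

Burr, Erd\H{o}s and Spencer~\cite{BES} showed that if $H$ has no isolated vertices, then the ordinary Ramsey number of $tH$ is $(2|H|-\alpha(H))t+O_H(1)$. So the cost of each further copy is comparable to $|H|$, however large the Ramsey number of $H$ may be. In the induced setting, disjoint copies of a host for $H$ give
\[
\rind(tH)\le(2t-1)\rind(H),
\]
which by~\cite{CFZ} is a cost of $|H|^{O(\Delta)}$ per copy. Axenovich and Gorgol~\cite{AG} studied this inequality and its off-diagonal version, and found both cases of equality and cases where it is far from tight. The difficulty in doing better is that different copies must not be joined by any edges.

We reach a cost of $O_\Delta(|H|)$ per copy in two steps. The first produces a huge graph $\Gamma$ in which a randomly chosen small set of vertices is likely to contain a monochromatic induced $H$, whatever the colouring. The second overlays many copies of $\Gamma$ so that the copies of any one of these small sets give an induced disjoint union covering a constant proportion of the vertices. The model for the second step is the hypercube, whose edges split into induced matchings of linear size; see~\cite{FHS} for such Ruzsa--Szemer\'edi graphs. Conlon, Fox and Sudakov~\cite{CFS} used graphs of this kind as induced Ramsey hosts for a star versus a matching.

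\subsection{Arbitrary colourings}

Let $K$ be a graph on $[N]$. We call a graph $\Gamma$ with vertex classes $V_1,\dots,V_N$ \emph{$K$-partite} if each of its edges joins $V_i$ to $V_j$ for some $ij\in E(K)$. A \emph{transversal} is a set $c$ consisting of one vertex from each class, and we regard $\Gamma[c]$ as a spanning subgraph of $K$. Given $H$, a coloured graph is \emph{good} if it has a monochromatic induced copy of $H$, and \emph{bad} otherwise. The proof of the next lemma uses the standard counting argument for quasirandom graphs (cf.~\cite{CGW}).

\begin{lemma}\label{lem:transversal}
Let $F$ be a random spanning subgraph of $K$ which, for each colouring of $K$, is bad with probability at most $p$, where $p>0$. Then there are a $K$-partite graph $\Gamma$ and a probability distribution $\pi$ on its transversals such that, for each colouring of $\Gamma$, the graph $\Gamma[c]$ with $c\sim\pi$ is bad with probability at most $2p$.
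\end{lemma}

\begin{proof}
Let $\eps>0$ be small in terms of $K$ and $p$, and let $w$ be large. Take classes of size $w$, and for each $ij\in E(K)$ a bipartite graph between $V_i$ and $V_j$ such that $\big|e(U,W)-|U||W|/2\big|\le\eps w^2$ for all $U\subseteq V_i$ and $W\subseteq V_j$. A uniformly random bipartite graph has this property with high probability.

Fix a colouring of $\Gamma$, and let $c$ be a uniformly random transversal. Consider the expectation of a product of indicators, at most one for each $ij\in E(K)$, where the one for $ij$ depends only on the vertices of $c$ in $V_i$ and $V_j$. Suppose that the factor for $ij$ indicates that these two vertices are adjacent, or that they are non-adjacent. Then replacing it by $1/2$ changes the expectation by at most $\eps$. Indeed, once the other $N-2$ vertices are fixed, the remaining factors only restrict the two vertices to some sets $U\subseteq V_i$ and $W\subseteq V_j$.

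Applying this repeatedly, we get $\mathbb P(\Gamma[c]=J)=2^{-e(K)}\pm e(K)\eps$ for every spanning subgraph $J$ of $K$. Now let $\chi$ be a colouring of $J$, and let $E_\chi$ be the event that $\Gamma[c]$ contains all edges of $J$ with the colours given by $\chi$. Replacing the factors for the pairs in $E(K)\setminus E(J)$ shows that
\[
\mathbb P\big(E_\chi\text{ and }\Gamma[c]=J\big)\qquad\text{and}\qquad\mathbb P\big(E_\chi\text{ and }\Gamma[c]=K\big)
\]
are both within $e(K)\eps$ of $2^{e(J)-e(K)}\mathbb P(E_\chi)$.

Let $\xi$ be the random colouring of $K$ given by $\Gamma[c]$ conditioned on $\Gamma[c]=K$. For small enough $\eps$, the estimates above show that the colouring of $\Gamma[c]$ conditioned on $\Gamma[c]=J$ is within total variation distance $p$ of the restriction of $\xi$ to $J$. This holds for every $J$ and every colouring of $\Gamma$.

Define $\pi$ by first sampling $F$, and then a uniform transversal $c$ with $\Gamma[c]=F$. The probability that $\Gamma[c]$ is bad exceeds by at most $p$ the probability that $F$ is bad when coloured by an independent copy of $\xi$. The latter probability is at most $p$ by assumption.
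\end{proof}

\begin{lemma}\label{lem:overlay}
Let $K$ be an $R$-partite graph on $[N]$, let $\Gamma$ be $K$-partite, and let $\pi$ be a distribution on its transversals. Suppose that for each colouring of $\Gamma$, the graph $\Gamma[c]$ with $c\sim\pi$ is bad with probability at most $\frac1{4R}$. Then $\rind(tH)\le24RNt$ for all large enough $t$.
\end{lemma}

\begin{proof}
Put $q=R+1$, and choose $\kappa\colon[N]\to\mathbb Z_q\setminus\{0\}$ with $\kappa(i)\ne\kappa(j)$ for all $ij\in E(K)$. Let $\mathcal C$ be the set of transversals, and let $\Omega=\mathbb Z_q^{\mathcal C}$. For $u\in V_i$, define $\delta_u\in\Omega$ by $\delta_u(c)=\kappa(i)$ if $u\in c$, and $\delta_u(c)=0$ otherwise. For each $\omega\in\Omega$ define a map
\[
g_\omega\colon V(\Gamma)\to\Omega\times[N],\qquad g_\omega(u)=(\omega+\delta_u,i)\quad\text{for }u\in V_i .
\]
The host graph $G$ has vertex set $\Omega\times[N]$, and its edges are the pairs $g_\omega(u)g_\omega(u')$ with $\omega\in\Omega$ and $uu'\in E(\Gamma)$.

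For $c\in\mathcal C$, let $U_c=\{(\tau,i):\tau(c)=\kappa(i)\}$. The sets $g_\omega(c)$ with $\omega(c)=0$ partition $U_c$. We claim that $G[U_c]$ is exactly the disjoint union of the corresponding images of $\Gamma[c]$. To see this, let $u\in V_i$ and suppose that $g_\omega(u)\in U_c$. Then $\omega(c)=0$ if $u\in c$, and $\omega(c)=\kappa(i)$ if $u\notin c$. Suppose that also $g_\omega(u')\in U_c$ for a neighbour $u'\in V_j$ of $u$. Since $0$, $\kappa(i)$ and $\kappa(j)$ are distinct, we must have $u,u'\in c$ and $\omega(c)=0$. This proves the claim.

Now colour $G$. Each $g_\omega$ pulls this colouring back to $\Gamma$. Choose $\omega\in\Omega$ uniformly and $c\sim\pi$ independently. We have $\omega(c)=0$ with probability $1/q$, and $\Gamma[c]$ is bad in the colouring pulled back by $g_\omega$ with probability at most $\frac1{4R}\le\frac1{2q}$. Hence there is a transversal $c$ such that at least $|\Omega|/(2q)$ of the copies of $\Gamma[c]$ making up $G[U_c]$ are good. At least $t_0=\lceil|\Omega|/(4q)\rceil$ of them contain an induced $H$ of the same colour, and by the claim these copies of $H$ form an induced $t_0H$. Therefore $\rind(t_0H)\le|\Omega|N\le4qNt_0$.

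For $t\ge t_0$, take $2\lceil t/t_0\rceil-1\le3t/t_0$ disjoint copies of $G$. In any colouring, $\lceil t/t_0\rceil$ of them contain an induced $t_0H$ of the same colour. So $\rind(tH)\le12qNt\le24RNt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be given by Theorem~\ref{thm:oblivious}, in its bipartite version if $H$ is bipartite. Let $H_1,\dots,H_k$ be the connected graphs of order at most $m$ and maximum degree at most $\Delta$, up to isomorphism. Choose $n_1\ge\sum_i|H_i|$ such that Theorem~\ref{thm:oblivious} applies to all graphs of order at least $n_1$.

Suppose that $H$ has $t_i$ components isomorphic to $H_i$, and put $t=\lfloor n/n_1\rfloor$. Let $H'$ consist of $\lceil t_i/t\rceil$ copies of $H_i$ for each $i$. Then $H$ is an induced subgraph of $tH'$, the graph $H'$ is bipartite if $H$ is, and
\[
n_1\le n/t\le|H'|\le n/t+n_1\le2n/t\le4n_1 .
\]
Apply Theorem~\ref{thm:oblivious} to $H'$, then Lemma~\ref{lem:transversal} with $p=\frac1{8R}$, and then Lemma~\ref{lem:overlay}. There are only finitely many possibilities for $H'$, so $t$ is large enough for Lemma~\ref{lem:overlay} once $n\ge n_0(\Delta,m)$. We obtain
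\[
\rind(H)\le\rind(tH')\le24R\cdot R^3|H'|\cdot t\le48R^4n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
The upper bounds follow from Theorem~\ref{thm:main} with $m=|H|$. The lower bound is the usual random colouring argument, as in~\cite[Lemma~5]{Axe}. Put $n=t|H|$ and $N=\rind(tH)$, and colour a host on $N$ vertices uniformly at random. Each set of $n$ vertices induces a monochromatic $tH$ with probability at most $2^{1-\Delta n/2}$. So $(\eul N/n)^n\,2^{1-\Delta n/2}\ge1$, which gives $N\ge2^{\Delta/2-2}n$.
\end{proof}

\subsection{The number of edges in the host}

We finish by showing that no analogue of Theorem~\ref{thm:main} holds for the number of edges of the host, even for copies that need not be induced. Let $\hat r(H)$ be the least number of edges in a graph every colouring of which has a monochromatic copy of $H$. The lower bound below is a simple form of the argument of R\"odl and Szemer\'edi~\cite{RS}.

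\begin{prop}\label{prop:size}
There is an absolute constant $C$ such that for every $M\ge1$ some cubic graph $H$ satisfies $\rind(H)\le C|H|$ and $\hat r(H)>M|H|$.
\end{prop}

\begin{proof}
Let $m$ be even, and let $k$ be the number of connected cubic graphs of order $m$ up to isomorphism. A perfect matching of chords can be added to a cycle of length $m$ in at least $(m/2-2)!$ ways, and each isomorphism type arises at most $m3^m$ times. So we can choose $m$ such that $k>(8M)^{3m+1}$. Let $H$ consist of $t$ copies of each of these $k$ graphs, and put $n=|H|$. For large $t$, the first inequality holds by Theorem~\ref{thm:main}.

Let $G$ have at most $Mn$ edges and no isolated vertices, so that $|G|\le2Mn$. The set $S$ of vertices of degree greater than $8M$ has size less than $n/4$. A connected cubic subgraph of order $m$ is traced by a walk of length $3m$ from any of its vertices, so each vertex lies in at most $(8M)^{3m}$ such subgraphs of $G-S$. Hence for one of the $k$ graphs, the set $S'$ of vertices covered by its copies in $G-S$ has size at most $2Mn(8M)^{3m}/k<n/4$.

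Colour the edges meeting $S\cup S'$ blue and all others red. One component of $H$ has no red copy. There is no blue $H$ either, since covering the edges of a cubic graph of order $n$ takes at least $n/2$ vertices.
\end{proof}

\end{document}
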